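\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{examples*}{Examples}

\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\chr}{\operatorname{char}}

\title[Degree bounds for wave front sets]{The Fourier transform of algebraic measures:\\ degree bounds and positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

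\begin{abstract}
Aizenbud and Drinfeld showed that the Fourier transform of an algebraic measure over a $p$-adic field is locally constant on a dense Zariski open set, and that its wave front set lies in an isotropic subvariety. Their bounds are expressed through a resolution of singularities.

We construct such bounds from iterated discriminants. In fixed dimensions their degrees are polynomial in the degree of the data. They hold over the non-Archimedean local fields whose characteristic is zero or exceeds an explicit polynomial in that degree. The proof uses neither resolution nor model theory.

In small characteristic we show that the statement is false. We formulate a corrected statement for every positive characteristic, and prove it assuming embedded resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}\label{ss:main}
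Let $K$ be an infinite field, and let $G,A,B,P,\Phi_1,\dots,\Phi_m$ be elements of $K[x_0,\dots,x_n]$ of degree at most $d$. Suppose that $A$, $B$ and $G':=\partial G/\partial x_0$ are nonzero. Put
\[
X=\{G=0,\ ABG'\ne0\},\qquad \omega=\frac{A}{BG'}\,dx_1\wedge\dots\wedge dx_n,\qquad f=\frac PB,
\]
\[
\phi=(\Phi_1/B,\dots,\Phi_m/B):X\to Y\times W,\qquad Y=\A^k,\quad W=\A^{m-k}.
\]
Call a non-Archimedean local field $F\supset K$ \emph{admissible} if the measure $\phi_*(|\omega|)$ is finite on compact sets. Given such a field and a nontrivial additive character $\psi$, let $u$ be the Fourier transform along $W$ of $\phi_*(\psi(f)|\omega|)$. It is a generalized function on $(Y\times W^*)(F)=F^m$.

An irreducible smooth variety with a nonzero top form, a function and a map to $Y\times W$ is birational to one of this kind. Removing a proper closed subvariety does not change the measure. So this setting covers the measures of \cite[\S1]{AD} with $Y$ an affine space. There $\omega$ is regular and $\phi$ is proper, so every $F$ is admissible. Set
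\[
D:=n+(k+5)(d+1).
\]

\begin{introthm}\label{A}
Suppose that $\chr K=0$ or $\chr K>D^{2^{n+2}}$. There is a nonzero polynomial $\Delta$ on $Y\times W^*$, defined over $K$, with
\[
\deg\Delta\le D^{2^{n+2}},
\]
such that $u$ is locally constant on $\{\Delta\neq0\}$ for every admissible $F$ and every $\psi$.
\end{introthm}

\begin{examples*}\leavevmode
\begin{itemize}
\item For a polynomial $A$ of degree $d$ on $F^n$, the Fourier transform of $|A|$ is locally constant outside a hypersurface of degree at most $(n+5d+5)^{2^{n+2}}$.
\item For a polynomial $P$ of degree $d\ge2$ on $F^n$, the same holds for $\psi(P)$ with the bound $(n+d)^{2^{n+1}}$. For odd $n$ no bound smaller than $(d-1)^{(n-1)/2}$ is possible. See Remarks \ref{r:P} and \ref{r:lower}.
\end{itemize}
In both cases the characteristic must be zero or larger than the stated upper bound.
\end{examples*}

The next theorem controls the whole wave front set. Put $e_r:=D^{2^{n+2}5^{m-r}}$ for $0\le r\le m$.

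\begin{introthm}\label{B}
Suppose that $\chr K=0$ or $\chr K>e_0$. There are linear coordinates $z_1,\dots,z_m$ on $Y\times W^*$ and polynomials
\[
\Delta_r\in K[z_1,\dots,z_r],\qquad \deg\Delta_r\le e_r\qquad(1\le r\le m),
\]
with $\Delta_r$ monic in $z_r$, that have the following properties. Put $\Sigma_r=\{\Delta_{r+1}=\dots=\Delta_m=0\}$, $\Sigma_{-1}=\emptyset$ and $S_r=\Sigma_r\setminus\Sigma_{r-1}$.
\begin{enumerate}
\item[(i)] Each $S_r$ is smooth of pure dimension $r$.
\item[(ii)] For every admissible $F$ and every $\psi$, the set $\WF(u)$ is contained in the union of the conormal bundles of $S_0(F),\dots,S_m(F)$.
\end{enumerate}
\end{introthm}

\subsection{Small characteristic}
The hypothesis on the characteristic cannot be dropped, even when $\phi$ is a finite \'etale map of curves.

\begin{introthm}\label{C}
Let $F$ be a local field of characteristic $p$, and let $\phi(x)=x^p-x$. The Fourier transform of $\phi_*(|dx|)$ fails to be locally constant at infinitely many points of $F$. Thus the conclusions of Theorems \ref{A} and \ref{B} fail for $d=p$, whatever degrees are allowed.
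\end{introthm}

The remedy is to refine the Zariski topology. Let $\varpi$ be a uniformizer of $F$. For $j\ge0$ the polynomial map
\[
\kappa_j:(c_0,\dots,c_{p^j-1})\longmapsto\sum_i\varpi^ic_i^{p^j}
\]
is an isomorphism of topological groups onto $F$. Applied in each coordinate, it gives a map $\kappa_j:F^{rp^j}\to F^r$. We call a subset of $F^r$ \emph{thin} if it lies in $\kappa_j(\{\Delta=0\})$ for some $j$ and some nonzero polynomial $\Delta$. The closure of a thin set is nowhere dense and has measure zero.

We need the following hypothesis, which is the usual embedded resolution.

\begin{quote}
(Res$_p$) Let $E$ be a field of characteristic $p$ and $H\in E[t_1,\dots,t_N]$ a nonzero polynomial. There is a proper morphism from a regular scheme to $\mathbb P^N_E$ which is an isomorphism over $O=\A^N\setminus\{H=0\}$, and under which the preimage of $\mathbb P^N\setminus O$ is a strict normal crossings divisor.
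\end{quote}

\begin{introthm}\label{Dthm}
Assume \textup{(Res$_p$)}. Let $K=F$ be an admissible local field of characteristic $p$, with no restriction on $p$, $n$ or $d$.
\begin{enumerate}
\item[(i)] The generalized function $u$ is locally constant outside a thin subset of $F^m$.
\item[(ii)] Let $l\ge1$. Outside a thin subset of the space of polynomials of degree at most $l$ on $F^m$, every polynomial $q$ is non-characteristic for $u$. That is, $(z,d_zq)\notin\WF(u)$ whenever $q(z)=0$ and $d_zq\ne0$.
\end{enumerate}
\end{introthm}

A conic isotropic subvariety of $T^*\A^m$ has dimension at most $m$, so a general hypersurface is non-characteristic for it. Part (ii) retains this consequence of isotropy.

Theorems \ref{A}--\ref{C} are unconditional. Theorem \ref{Dthm} is not, and we have been unable to remove (Res$_p$) from it. According to \cite[Remark 2]{JS}, a proof of resolution in arbitrary positive characteristic has been released in an anonymous Lean project. We have not checked that proof or its scope, and we need imperfect ground fields. So we keep (Res$_p$) as a hypothesis. We also leave open whether the exponents in Theorems \ref{A} and \ref{B} can be made polynomial in the dimensions. Archimedean fields are not treated here.

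\subsection{Method of the proof and comparison with related results}
For $p$-adic fields, smoothness on a dense Zariski open set is due to Hrushovski--Kazhdan \cite{HK} and Cluckers--Loeser \cite{CL}. Aizenbud and Drinfeld \cite{AD,Dri} proved the isotropic bound and described it in terms of a resolution of singularities. The general estimates for the size of a resolution given in \cite{BGMW} lie in a Grzegorczyk class that grows with the dimension, and are far from polynomial.

Cluckers, Halupczok, Loeser and Raibaut \cite{CHLR} extended generic smoothness to the distributions of $\mathcal C^{\exp}$-class. Aizenbud and Cluckers \cite{AC} proved the isotropic bound for that class. These papers use model theory and also treat sufficiently large positive characteristic. Thus the qualitative content of Theorems \ref{A} and \ref{B} is known in characteristic $0$ and for $p\gg0$. What is new is the polynomial bound on the degrees and on the characteristic. We know of no earlier counterpart of Theorem \ref{Dthm}. Resolution alone does not make the argument of \cite{AD} work in small characteristic, as Theorem \ref{C} shows.

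Several ideas are borrowed. Iterated discriminants come from Zariski's theory of equisingularity (see \cite{Par}) and from Collins' cylindrical decomposition \cite{Col}. Using the average of a cluster of roots as a centre is familiar from $p$-adic cell decomposition, for which see \cite{Den}. Our trivializations are close in spirit to Halupczok's risometries \cite{Hal}. Lemma \ref{l:split} is a version of a theorem of Dwork--Robba \cite{DR} and L\"utkebohmert \cite{Lut}. In \S\ref{s:p} we use Kato's relative perfection \cite{Kat} and the classical description of the Brauer group by the Cartier operator. Testing a singular support against hypersurfaces follows Beilinson \cite{Bei}.

\subsection{Idea of the proof}
After introducing the phase as a new variable $a$, we write $u$ as a limit of integrals over an affine space. The integrands are $\psi(a)$ times functions of the absolute values of a fixed list of polynomials.

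Outside an iterated discriminant, we move the integration variables analytically with the parameter. The motion preserves the measure and all these absolute values. The variable $a$ is eliminated last, so it moves by a uniformly small amount and $\psi(a)$ is preserved too. This proves Theorem \ref{A}. For Theorem \ref{B} we treat the directions transversal to a stratum as further integration variables, and apply non-stationary phase along the motion.

In characteristic $p$ the kernel of $\psi$ is the image of a proper polynomial homomorphism. This turns the oscillatory integrals into volumes. We then resolve singularities over the relative perfection of the function field of the parameter space. Over that field, the non-smooth locus of a regular scheme contributes no $F$-points.

\subsection{Structure of the paper}
In \S\ref{s:prel} we collect the preliminaries. In \S\ref{s:AB} we state the key Proposition \ref{p:key} and deduce Theorems \ref{A} and \ref{B} from it. The proposition is proved in \S\ref{s:key}. In \S\ref{s:p} we prove Theorems \ref{C} and \ref{Dthm}. Appendix \ref{s:app} contains the proof of Lemma \ref{l:split}.

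\section{Preliminaries}\label{s:prel}

\subsection{Notation and conventions}
\begin{enumerate}
\item $F$ is a non-Archimedean local field with uniformizer $\varpi$. Its normalized absolute value is extended to the completed algebraic closure $\bC$. Vectors carry the maximum norm. The unit ball of $F$ has measure $1$.
\item A \emph{polydisc} is a set $\D=\{s\in\bC^r:|s-s_0|\le\rho\}$ with $s_0\in F^r$ and $\rho\in|F^\times|$. We put $\D(F)=\D\cap F^r$. To shrink $\D$ by $\theta$ is to multiply $\rho$ by $\theta$.
\item The degree of a polynomial is its total degree, and $\rad$ denotes the product of its distinct irreducible factors. Subvarieties are reduced.
\item Test functions are locally constant and compactly supported.
\end{enumerate}

\subsection{Power series}
Let $\|\cdot\|$ be the Gauss norm of a power series converging on $\D$. It is multiplicative and equals the supremum on $\D$. We use the standard description of units in a Tate algebra \cite[\S5.1]{BGR}. A series $b$ without zeros on $\D$ is invertible, and an invertible series satisfies $\|b-b(s_0)\|<|b(s_0)|$. In particular, $|b|$ is then constant on $\D$. After shrinking by $\theta\le1$ we have
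\begin{equation}\label{e:unit}
\|b-b(s_0)\|<\theta\,|b(s_0)|.
\end{equation}

\begin{lemma}\label{l:phase}
Let $g$ be a power series over $F$ converging on $\D$. Suppose that $\|g-c-\ell(s-s_0)\|<|\ell|\rho$ for some $c\in F$ and some linear form $\ell\neq0$ over $F$. If $\psi$ is nontrivial on the ball of radius $|\lambda||\ell|\rho$ around $0$, then $\int_{\D(F)}\psi(\lambda g(s))\,ds=0$.
\end{lemma}

\begin{proof}
Choose $i$ with $|\ell_i|=|\ell|$ and fix the variables other than $s_i$. Then $g/\ell_i$ is an isometry from a ball of radius $\rho$ in $F$ into a ball of the same radius. It is therefore bijective and preserves the measure.
\end{proof}

\begin{lemma}\label{l:split}
Let $Q(s,T)$ be monic of degree $\nu$ in $T$, with coefficients converging on $\D$. Suppose that $\nu!\ne0$ in $F$ and that the discriminant of $Q$ has no zeros on $\D$. Then the $\nu$ formal roots of $Q$ at $s_0$ converge on $\D$ shrunk by $|\varpi|\,|\nu!|^2$.
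\end{lemma}

What matters is that this factor does not depend on $Q$. The proof is in Appendix \ref{s:app}.

\subsection{The wave front set}
Let $u$ be a generalized function on $F^m$ and let $\zeta_0\ne0$. The point $(z_0,\zeta_0)$ lies outside $\WF(u)$ if there is a compact open $V\ni z_0$ such that
\[
\langle u,\,1_V(z)\,\psi(\lambda\,\zeta\cdot z)\rangle=0
\]
for all $\zeta$ in a neighbourhood of $\zeta_0$ and all $\lambda\in F$ outside a fixed bounded set. See \cite{Hef}, \cite[Appendix A]{AD}, and \cite[\S2]{CHLR} for arbitrary characteristic. The zero section plays no role below.

\subsection{Reduction to integrals over an affine space}

\begin{definition}
Let $h$ be a finite tuple of nonzero polynomials in parameters $z$, a scalar variable $a$ and further variables $x$. Write $|h|$ for the tuple of their absolute values. An \emph{integral of type $h$} is a function
\[
U(z)=\int\Theta\bigl(|h(z,a,x)|\bigr)\,\psi(a)\,da\,dx .
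\]
Here $\Theta$ is bounded, and for $z$ in a bounded set the integrand must vanish outside a bounded set.
\end{definition}

Return to \S\ref{ss:main}. Write $z=(y,\xi)$, with $y=(y_1,\dots,y_k)$ and $\xi=(\xi_{k+1},\dots,\xi_m)$. In the rest of this section and in \S\ref{s:AB}, the tuple $h$ consists of
\begin{equation}\label{e:h}
x_0,\dots,x_n,\quad G,\ G',\ A,\ B,\quad y_iB-\Phi_i\ \ (i\le k),\quad aB-P-\sum_{i>k}\xi_i\Phi_i .
\end{equation}
The product $H$ of these polynomials has degree at most $n+4d+(k+1)(d+1)\le D$.

\begin{lemma}\label{l:approx}
There are integrals $U_{R,\eps}$ of type $h$ such that, for every test function $\varphi$,
\[
\langle u,\varphi\rangle=\lim_{R\to\infty}\lim_{\eps\to0}\int U_{R,\eps}\,\varphi\,dz .
\]
\end{lemma}

\begin{proof}
Put $\tilde\varphi(y,w)=\int\varphi(y,\xi)\psi(\xi\cdot w)\,d\xi$. This is a test function, and by definition
\[
\langle u,\varphi\rangle=\int_{X(F)}\tilde\varphi(\phi)\,\psi(f)\,|\omega| .
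\]
For $\eps\in|F^\times|$ let $\delta_\eps$ be $\eps^{-1}$ times the indicator of the ball of radius $\eps$ around $0$. Let $\chi_R$ be the indicator of the compact open set in $F^{n+1}$ given by $|x|\le R$ and $R^{-1}\le|A|,|B|,|G'|\le R$. Regard $f$ and the components $\phi_i$ as functions on this set, and put
\[
U_{R,\eps}(z)=\int\chi_R\,\Bigl|\frac AB\Bigr|\,\delta_\eps(G)\prod_{i\le k}\delta_\eps(y_i-\phi_i)\;\delta_\eps\Bigl(a-f-\sum_{i>k}\xi_i\phi_i\Bigr)\,\psi(a)\,da\,dx .
\]
This is an integral of type $h$. For small $\eps$, integration over $a$, $y$ and $\xi$ gives
\[
\int U_{R,\eps}\,\varphi\,dz=\int\chi_R\,|A/B|\,\tilde\varphi(\phi)\,\psi(f)\,\delta_\eps(G)\,dx .
\]
On the support of $\chi_R$ the functions $G,x_1,\dots,x_n$ are local coordinates with Jacobian $G'$. So the limit as $\eps\to0$ is $\int_{X(F)}\chi_R\,\tilde\varphi(\phi)\psi(f)|\omega|$. Now let $R\to\infty$, using admissibility and dominated convergence.
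\end{proof}

Consequently, a test function that annihilates all integrals of type $h$ also annihilates $u$. In particular, if all these integrals are constant on a given ball, so is $u$.

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s:AB}

\subsection{The key proposition}
Let $s=(s_1,\dots,s_r)$ and $t=(t_1,\dots,t_N)$.

\begin{definition}
Let $g_i\in K[s,t_1,\dots,t_i]$ be nonzero for $1\le i\le N$, and put $g_0=1$. Their \emph{discriminant chain} is defined by
\[
H_N=\rad(g_N),\qquad H_{i-1}=\rad(g_{i-1}R_i).
\]
Here $R_i$ is the resultant in $t_i$ of $H_i$ and $\partial H_i/\partial t_i$. If $H_i$ does not involve $t_i$, we put $R_i=H_i$ instead. The chain is \emph{tame} if $\chr K=0$, or if $\chr K>\deg H_i$ for all $i\ge1$.
\end{definition}

A squarefree polynomial of degree less than the characteristic is separable. So the chain can be continued as long as the tameness condition holds, with $R_i\ne0$. The B\'ezout bound for resultants gives
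\begin{equation}\label{e:deg}
\deg H_{i-1}\le\deg g_{i-1}+(\deg H_i)^2 .
\end{equation}
Where $H_{i-1}\neq0$, the polynomial $H_i$, viewed as a polynomial in $t_i$, has nonzero leading coefficient and simple roots.

\begin{proposition}\label{p:key}
Consider a tame chain, a local field $F\supset K$, and a point $s_0\in F^r$ with $H_0(s_0)\ne0$. Put $\Omega=\{t\in F^N:H_i(s_0,t)\ne0\text{ for all }i\}$. There are a polydisc $\D$ centred at $s_0$ and, for each $t\in\Omega$, an $N$-tuple $\tau(s,t)$ of power series over $F$ converging on $\D$, with $\tau(s_0,t)=t$, such that the following hold.
\begin{enumerate}
\item If $g$ divides one of the $g_i$, then $|g(s,\tau(s,t))|=|g(s_0,t)|$ for all $s\in\D$.
\item The map $\tau$ is Borel on $\D(F)\times\Omega$. For $s\in\D(F)$, the map $\tau(s,\cdot)$ takes the Haar measure on $\Omega$ to the Haar measure on $F^N$.
\item The first component satisfies $\tau_1(s,t)-t_1\to0$ as $s\to s_0$, uniformly in $t$.
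\end{enumerate}
\end{proposition}

By (3), given $\psi$ we may shrink $\D$ so that $\psi(\tau_1(s,t))=\psi(t_1)$ for all $s\in\D(F)$ and $t\in\Omega$. We always do so.

\subsection{Proof of Theorem \ref{A}}
Take $s=z$ and $t=(a,x_0,\dots,x_n)$, so that $N=n+2$. Let $g_N=H$, and let the other $g_i$ be $1$. By \eqref{e:deg} we have $\deg H_i\le D^{2^{N-i}}$, so the chain is tame. Put $\Delta=H_0$.

Suppose that $\Delta(z_0)\ne0$, and let $U$ be an integral of type $h$. For $z\in\D(F)$, the substitution $t\mapsto\tau(z,t)$ preserves the measure and turns the integrand of $U(z)$ into that of $U(z_0)$. So $U$ is constant on $\D(F)$. This ball does not depend on $U$, and the theorem follows from Lemma \ref{l:approx}. \qed

\begin{remark}\label{r:P}
For $\psi(P)$ on $F^n$ the variable $x_0$ is not needed. One can take $h=(x_1,\dots,x_n,\,a-P-\xi\cdot x)$ and $N=n+1$. This gives the bound $(n+d)^{2^{n+1}}$ for $d\ge2$.
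\end{remark}

\begin{remark}\label{r:lower}
Let $n=2l+1$ with $l\ge1$, and let $c=d-1$. For $x\in F^l$ put
\[
g(x)=(x_1,\ x_2-x_1^c,\ \dots,\ x_l-x_{l-1}^c,\ x_l^c)\in F^{l+1}.
\]
The image of $g$ is the graph of a polynomial of degree $c^l$. Let $P(x,x')=x'\cdot g(x)$, where $x'\in F^{l+1}$. The Fourier transform of $\psi(P)$ is a measure whose support is $F^l\times(-g(F^l))$. It is singular at every point of this irreducible hypersurface. Hence $\deg\Delta\ge(d-1)^{(n-1)/2}$.
\end{remark}

\subsection{Construction of the strata}\label{ss:strata}
We define $\Delta_r$ by descending induction on $r$. Suppose that $\Delta_j$ is defined for $j>r$. Write
\[
s=(z_1,\dots,z_r),\qquad w=(z_{r+1},\dots,z_m).
\]
Then $\Delta_r$ will be the product of two polynomials in $s$.

\emph{The first factor.} Order the remaining variables as
\[
t=(a,z_{r+1},\dots,z_m,x_0,\dots,x_n).
\]
Form the discriminant chain in which $g_N=H$, the $g_i$ at the position of $z_j$ is $\Delta_j$, and the other $g_i$ are $1$. The first factor is $H_0$.

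For $r=m$ it has degree at most $e_m$. Let $r<m$. By \eqref{e:deg}, the term of the chain at the position of $z_m$ has degree at most $e_m+D^{2^{n+1}}\le2e_m$. Since $(2e_{j+1})^2\le e_j$, the term at the position of each $z_j$ has degree at most $2e_j$. Two more steps give $\deg H_0\le16e_{r+1}^4$. In particular, the chain is tame.

\emph{The second factor.} For $r=m$ we take $b=1$. Let $r<m$. The equations of $\Sigma_r$ are triangular and monic. So $\Sigma_r$ is finite over $\A^r$, and each of its components dominates $\A^r$. Both its degree and its degree over $\A^r$ are at most $\prod_{j>r}e_j\le e_{r+1}^2$. By the hypothesis on the characteristic, its generic fibre is \'etale.

Since $K$ is infinite, some linear form in $w$ generates this fibre over $K(s)$. Its minimal polynomial $M(s,T)$ lies in $K[s,T]$ and defines a linear projection of $\Sigma_r$. Hence $\deg M\le e_{r+1}^2$. Let $b(s)$ be the resultant in $T$ of $M$ and $\partial M/\partial T$. It is nonzero and has degree at most $e_{r+1}^4$. Over $\{b\ne0\}$ the hypersurface $M=0$ is \'etale, hence normal. The variety $\Sigma_r$ maps to it by a finite birational morphism, so $\Sigma_r$ is \'etale over $\{b\neq0\}$ too.

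Put $\Delta_r=H_0b$, or $\Delta_r=z_r$ if this product is constant. Then $\deg\Delta_r\le e_r$, because $17e_{r+1}^4\le e_{r+1}^5$. A linear change of $z_1,\dots,z_r$ and a scaling make $\Delta_r$ monic in $z_r$. At the earlier steps this change affects only the parameters, so it does not disturb them.

For $r\geq1$ the variety $S_r=\Sigma_r\cap\{\Delta_r\ne0\}$ is \'etale over $\A^r$. The variety $S_0$ is \'etale over $K$, since its degree is at most $e_1^2$. This proves Theorem \ref{B}(i).

\subsection{Proof of Theorem \ref{B}(ii)}
Let $z_0=(s_0,w_0)\in S_r(F)$, and let $\zeta_0$ be a covector that is not conormal to $S_r$. Then $r\ge1$. We must show that $(z_0,\zeta_0)\notin\WF(u)$. For $r=m$ this follows from the proof of Theorem \ref{A}, so assume $r<m$.

Apply Proposition \ref{p:key} to the chain of \S\ref{ss:strata}. Write $w(s,t)$ for the $w$-component of $\tau(s,t)$.

\emph{Step 1: choice of the polydisc.} Shrink $\D$ so that $b$ has no zeros on it and $\Sigma_r$ splits over $\D$ into the graphs of convergent series $\beta_1,\dots,\beta_\nu$. We may assume that their mutual distances are at least some $\eps_1>0$ at every point of $\D$. Let $\beta=\beta_1$ be the graph through $z_0$. Its coefficients lie in $F$.

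The linear term $\ell$ of $\zeta_0\cdot(s,\beta(s))$ at $s_0$ is nonzero, because $\zeta_0$ is not conormal. Shrink $\D$ until the terms of higher order have norm less than $|\ell|\rho$. From now on $\D$ is fixed.

Choose $0<\eps_0<\eps_1$ and a neighbourhood $Z$ of $\zeta_0$ so small that
\begin{equation}\label{e:near}
\|\zeta\cdot(s,v(s))-\zeta_0\cdot z_0-\ell(s-s_0)\|<|\ell|\rho
\end{equation}
for all $\zeta\in Z$ and all series $v$ with $\|v-\beta\|\le\eps_0$.

\emph{Step 2: an invariant cut-off.} We claim that there is $\eps>0$ with the following property:
\begin{equation}\label{e:sheet}
\|\Delta_j(s,v(s))\|\le\eps\ \text{ for all } j>r\quad\Longrightarrow\quad\|v-\beta_\alpha\|\le\eps_0\ \text{ for some }\alpha .
\end{equation}
To see this, consider the fraction field of the ring of series converging on $\D$, with the Gauss norm. Over its algebraic closure, the solutions of $\Delta_{r+1}=\dots=\Delta_m=0$ are exactly the $\beta_\alpha$. A point where a monic polynomial is small is close to one of its roots. Applying this to $\Delta_{r+1},\dots,\Delta_m$ in turn proves the claim.

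Consider the compact open neighbourhood of $z_0$ given by
\[
V=\{(s,w)\in\D(F)\times F^{m-r}:\ |w-\beta(s)|\le\eps_0,\ \ |\Delta_j(s,w)|\le\eps\text{ for all }j>r\}.
\]
Let $t\in\Omega$, and suppose that $(s,w(s,t))\in V$ for one $s\in\D(F)$. By Proposition \ref{p:key}(1), the series $v=w(\cdot,t)$ satisfies the hypothesis of \eqref{e:sheet}. Evaluating at the given $s$ shows that $\alpha=1$. Hence $\|w(\cdot,t)-\beta\|\le\eps_0$, and $(s,w(s,t))\in V$ for all $s\in\D(F)$. Let $\Omega_V$ be the set of these $t$.

\emph{Step 3: non-stationary phase.} Let $U$ be an integral of type $h$. Substitute $t\mapsto\tau(s,t)$ for each $s$, and apply Fubini's theorem. This gives
\[
\int_VU(z)\psi(\lambda\zeta\cdot z)\,dz=\int_{\Omega_V}\Theta(|h(s_0,t)|)\,\psi(t_1)\left(\int_{\D(F)}\psi\bigl(\lambda\zeta\cdot(s,w(s,t))\bigr)\,ds\right)dt .
\]
By \eqref{e:near} and Lemma \ref{l:phase}, the inner integral vanishes for $\zeta\in Z$ and large $|\lambda|$. The bound on $|\lambda|$ is independent of $t$, $\zeta$ and $U$. By Lemma \ref{l:approx}, the same vanishing holds for $u$. \qed

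\section{Proof of Proposition \ref{p:key}}\label{s:key}

We construct the components of $\tau$ one at a time, with $\tau_i$ depending only on $s,t_1,\dots,t_i$. We maintain (2) for the first $i$ variables, together with the following property:
\begin{equation}\label{e:nozero}
H_j(s,\tau(s,t))\text{ has no zeros on }\D\text{ for }j\le i .
\end{equation}
For $i=N$ this implies (1), since a series without zeros has constant absolute value. We also maintain that the Taylor coefficients of $\tau$ are continuous in $t$. This makes $\tau$ a pointwise limit of continuous maps, hence Borel. To start, choose $\D$ on which $H_0$ has no zeros.

\subsection{The roots}
Suppose that $\tau'=(\tau_1,\dots,\tau_{i-1})$ has been constructed. Let $\nu$ be the degree of $H_i$ in $t_i$. If $\nu=0$, put $\tau_i=t_i$. Otherwise fix $t'=(t_1,\dots,t_{i-1})$ and consider $H_i(s,\tau'(s,t'),T)$. By \eqref{e:nozero}, its leading coefficient and its discriminant have no zeros on $\D$.

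Shrink $\D$ by $|\varpi|\,|\nu!|^3$, a factor independent of $t'$. By Lemma \ref{l:split}, the roots $\beta_1,\dots,\beta_\nu$ of this polynomial are series converging on $\D$. By \eqref{e:unit}, their differences $\beta_{lj}=\beta_l-\beta_j$ satisfy
\begin{equation}\label{e:diff}
|\beta_{lj}(s)-\beta_{lj}(s_1)|<|\nu!|\,|\beta_{lj}(s_1)|\qquad(l\ne j,\quad s,s_1\in\D).
\end{equation}
The coefficients of the $\beta_j$ lie in the splitting field over $F$ of the polynomial at $s_0$. The Galois group of this field permutes the series $\beta_j$.

\subsection{Transport along the nearest roots}
Let $s_1\in\D(F)$, and let $c\in F$ be different from all $\beta_j(s_1)$. Let $I=I(s_1,c)$ be the set of indices $j$ for which $|c-\beta_j(s_1)|$ is minimal. This set is Galois stable. So the average
\[
\beta_I=\frac1{\#I}\sum_{l\in I}\beta_l
\]
has coefficients in $F$. Put $c(s)=c+\beta_I(s)-\beta_I(s_1)$. For every $j$ we have
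\[
\bigl(c(s)-\beta_j(s)\bigr)-\bigl(c-\beta_j(s_1)\bigr)=\frac1{\#I}\sum_{l\in I}\bigl(\beta_{lj}(s)-\beta_{lj}(s_1)\bigr).
\]
For $l\in I$, minimality gives $|\beta_{lj}(s_1)|\le|c-\beta_j(s_1)|$. Also $|\#I|\ge|\nu!|$. By \eqref{e:diff}, the right-hand side is therefore smaller in absolute value than $c-\beta_j(s_1)$. Hence
\begin{equation}\label{e:dist}
|c(s)-\beta_j(s)|=|c-\beta_j(s_1)|\qquad\text{for all }s\in\D\text{ and all }j .
\end{equation}

In particular, $I(s,c(s))=I$ for $s\in\D(F)$. So the transport from $s$ to $s_1$ is inverse to the transport from $s_1$ to $s$. The map $c\mapsto c(s)$ is thus a bijection between complements of finite subsets of $F$. It is a translation on each of the finitely many open sets on which $I$ is constant, so it preserves the Haar measure.

\subsection{End of the proof}
Define $\tau_i$ to be $c(s)$ for $s_1=s_0$ and $c=t_i$. Then \eqref{e:dist} gives \eqref{e:nozero}.

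The simple roots $\beta_j(s_0)$ depend continuously on $t'$, and $I$ is locally constant in $(t',t_i)$. The remaining Taylor coefficients of $\beta_j$ are obtained by solving the equation order by order, so they are continuous as well. Property (2) for the first $i$ variables now follows from Fubini's theorem.

Finally, for $i=1$ there is no $t'$. So $\tau_1(s,t)-t_1$ is zero or one of the finitely many series $\beta_I(s)-\beta_I(s_0)$. This gives (3). \qed

\section{Small characteristic}\label{s:p}

In this section $F=\mathbf k((\varpi))$, where $\mathbf k$ is a finite field of characteristic $p$.

\subsection{Proof of Theorem \ref{C}}
The map $\phi$ is a proper homomorphism. So $\phi_*(|dx|)$ is a Haar measure on the closed subgroup $L=\phi(F)$, and its Fourier transform is a Haar measure on the annihilator $L^\perp$.

The elements $\varpi^{-i}$ with $i>0$ and $p\nmid i$ are linearly independent over $\mathbb F_p$ modulo $L$. Hence $L^\perp$ is infinite. Since $L$ is not compact, $L^\perp$ is not open, and so it has measure zero in $F$. Its Haar measure is therefore not locally constant at any point of $L^\perp$. \qed

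\subsection{Volumes in families}

\begin{proposition}\label{p:vol}
Assume \textup{(Res$_p$)}. Let $h$ be a finite tuple of nonzero polynomials in $F[s,t]$, where $s\in\A^r$ and $t\in\A^N$. Outside a thin set, every point of $F^r$ has a neighbourhood on which all the functions
\[
s\longmapsto\int_{F^N}\Theta(|h(s,t)|)\,dt\in[0,\infty],\qquad\Theta\ge0,
\]
are constant.
\end{proposition}

\begin{proof}
\emph{Step 1: the ground field.} Put $\A_j=\A_F^{rp^j}$. The maps $\kappa_1:\A_{j+1}\to\A_j$ are dominant. Up to the order of the coordinates, their composite $\A_j\to\A_0$ is $\kappa_j$. Let $E$ be the union of the function fields $F(\A_j)$.

Each coordinate on $\A_j$ lies in $E^p(\varpi)$, and so does $F$. Hence $E=E^p(\varpi)$. Also $\varpi\notin E^p$, because $F$ is algebraically closed in $E$. So for every field extension $E'/E$ we have $E'\otimes_EE^{1/p}=E'[T]/(T^p-\varpi)$. By MacLane's criterion,
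\begin{equation}\label{e:sep}
E'/E\text{ is separable if and only if }\varpi\text{ is not a $p$-th power in }E'.
\end{equation}

\emph{Step 2: resolution.} Apply (Res$_p$) over $E$ to the product $H$ of the members of $h$. We obtain a regular proper $E$-scheme $\tilde X$ containing $O=\{H\ne0\}\subset\A^N_E$. The complement of $O$ is a strict normal crossings divisor $\bigcup T_i$. Let $Z$ be the union of the loci where $\tilde X$, or one of the intersections of the $T_i$, is not smooth over $E$.

A regular scheme of finite type over a field is smooth at every point whose residue field is separable over that field \cite[Tag 00TV]{St}. By \eqref{e:sep}, $\varpi$ is a $p$-th power in every residue field of $Z$. By Noetherian induction, $Z$ is a finite union of locally closed subschemes on each of which $\varpi$ is the $p$-th power of a regular function.

On $\tilde X\setminus Z$, the members of $h$ and the form $dt_1\wedge\dots\wedge dt_N$ have divisors supported on $\bigcup T_i$. So locally each is a monomial in the equations of the $T_i$, times a unit or a nowhere vanishing form.

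\emph{Step 3: spreading out.} The field $E$ is the filtered union of the coordinate rings of the nonempty affine open subsets of the $\A_j$. So the objects of Step 2 and their stated properties descend to one such subset $S\subset\A_j$ \cite[\S8 and 17.7.8]{EGA}. We may assume that $H$ vanishes identically on no fibre over $S$.

We obtain a proper morphism $\mathcal X\to S$, divisors $\mathcal T_i$, and a closed subset $\mathcal Z\subset\mathcal X$. The complement of $\bigcup\mathcal T_i$ is $\{H\ne0\}\subset S\times\A^N$. Outside $\mathcal Z$, the morphism is smooth, the divisor has relative strict normal crossings, and the monomial factorizations hold. Moreover, $\mathcal Z$ is covered by subschemes on which $\varpi$ is a $p$-th power. Therefore
\[
\mathcal Z(F)=\emptyset .
\]

\emph{Step 4: integration.} Let $s_0\in S(F)$. Near each point of $\mathcal X(F)$ above $s_0$ there are analytic coordinates $(s,v_1,\dots,v_N)$ in which the $\mathcal T_i$ are coordinate hyperplanes. In a small enough chart, the absolute value of each member of $h$ has the form $c|v^\alpha|$, and the measure $|dt|$ has the form $c'|v^\gamma||dv|$. Here the constants and the exponents do not depend on $s$.

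Partition the compact fibre above $s_0$ into finitely many compact open sets $V_i$, each lying in such a chart. For a ball $\mathcal B$ around $s_0$, form the product $\mathcal B\times V_i$ in the coordinates of that chart. If $\mathcal B$ is small, these products are disjoint. By properness, they also cover the preimage of $\mathcal B$.

The divisors have measure zero in each fibre. So for $s\in\mathcal B$ the integral is a sum of integrals over the $V_i$ in which $s$ does not occur. Since $\kappa_j$ is a homeomorphism on $F$-points, the proposition holds outside the thin set $\kappa_j(\A_j(F)\setminus S(F))$.
\end{proof}

\subsection{Removing the character}

\begin{lemma}\label{l:cartier}
There is a polynomial map $\Gamma:\A^p\to\A^1$ that induces a proper homomorphism from $\A^p(F)$ onto $\ker\psi$.
\end{lemma}

\begin{proof}
After rescaling, we may assume that $\ker\psi$ consists of the series $\sum a_i\varpi^i$ with $\operatorname{tr}_{\mathbf k/\mathbb F_p}(a_0)=0$. Consider the Cartier operator
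\[
C\Bigl(\sum b_i\varpi^i\Bigr)=\sum b_{pi}^{1/p}\varpi^i .
\]
The map $\Gamma=(1-C)\circ\kappa_1$ is polynomial, since $\Gamma(c)=\sum_{i=0}^{p-1}\varpi^ic_i^p-c_0$. It is proper, since $|b-Cb|=|b|$ for $|b|>1$.

The equation $b-Cb=a$ reads $b_i-b_{pi}^{1/p}=a_i$ for all $i$. For $i<0$ it is solved by the finite sums $b_i=\sum_{j\ge0}(a_{p^ji})^{1/p^j}$. For $i>0$, put $b_i=0$ when $p\nmid i$ and continue by $b_{pi}=(b_i-a_i)^p$. For $i=0$ it is solvable exactly when $a_0$ has trace zero.
\end{proof}

\begin{corollary}\label{c:osc}
Assume \textup{(Res$_p$)}, and let $h$ be any finite tuple of nonzero polynomials in $F[z,a,x]$. Outside a thin set, every value of the parameter $z$ has a neighbourhood on which all integrals of type $h$ are constant.
\end{corollary}

\begin{proof}
The subgroup $\ker\psi$ is open and has index $p$. Let $\gamma$ run over representatives of its cosets. The map $\Gamma$ takes the Haar measure to a positive multiple of the Haar measure on $\ker\psi$. So an integral of type $h$ is a constant multiple of
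\[
\sum_\gamma\psi(\gamma)\int\Theta\bigl(|h(z,\gamma+\Gamma(c),x)|\bigr)\,dc\,dx ,
\]
and these integrals converge absolutely. The polynomials that occur here are nonzero, because $\Gamma$ is dominant. Apply Proposition \ref{p:vol} to all of them together.
\end{proof}

\subsection{Proof of Theorem \ref{Dthm}}
Let $h$ be the tuple \eqref{e:h}. Part (i) follows from Corollary \ref{c:osc} and Lemma \ref{l:approx}.

For part (ii), let $q$ be a polynomial of degree at most $l$, and let $R,\Lambda\in|F^\times|$. Put
\[
J_{R,\Lambda}(q)=\Bigl\langle u,\ 1_{\{|z|\le R\}}\int_{|\lambda|=\Lambda}\psi(\lambda q(z))\,d\lambda\Bigr\rangle .
\]
Replace $u$ here by an integral of type $h$, and substitute $a\mapsto a-\lambda q(z)$. The result is an integral with parameter $q$, of type
\[
\bigl(h(z,a-\lambda q(z),x),\ z_1,\dots,z_m,\ \lambda\bigr).
\]
By Corollary \ref{c:osc} and Lemma \ref{l:approx}, every $q_0$ outside a thin set has a neighbourhood on which all $J_{R,\Lambda}$ are constant.

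Fix such a $q_0$. Suppose that $q_0(z_0)=0$ and $\zeta_0:=d_{z_0}q_0\ne0$, and fix $R\ge|z_0|+1$. Let $\mathcal M$ be the group of polynomials of degree at most $l$ whose coefficients, in powers of $z-z_0$, have absolute value at most $\rho$. Take $\rho\in|F^\times|$ so small that all $J_{R,\Lambda}$ are constant on $q_0+\mathcal M$. Let $c$ be the radius of the largest ball around $0$ on which $\psi$ is trivial, and put $T=c/\rho$.

Let $|z_1-z_0|\le1$ and $|\lambda_1|=\Lambda>T$. The character $q\mapsto\psi(\lambda q(z)-\lambda_1q(z_1))$ is trivial on $\mathcal M$ exactly when
\[
|\lambda(z-z_0)^\alpha-\lambda_1(z_1-z_0)^\alpha|\le T\qquad\text{for all multi-indices with }|\alpha|\le l .
\]
This is equivalent to the two conditions $|\lambda-\lambda_1|\le T$ and $|z-z_1|\le T/\Lambda$. The character $q\mapsto\psi(-\lambda_1q(z_1))$ is nontrivial on $\mathcal M$. Integrating the constant function $J_{R,\Lambda}(q_0+q)$ against it gives
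\begin{equation}\label{e:wavelet}
\Bigl\langle u,\ 1_{\{|z-z_1|\le T/\Lambda\}}\int_{|\lambda-\lambda_1|\le T}\psi(\lambda q_0(z))\,d\lambda\Bigr\rangle=0 .
\end{equation}

Let $c'$ bound the coefficients of $q_0$ in powers of $z-z_0$. Choose $0<\eps<1$ with $c'T\eps\le c$, and let $V$ be the ball of radius $\eps$ around $z_0$. Suppose that $z_1\in V$, $\Lambda\ge T/\eps$ and $|\zeta-\zeta_0|\le\rho$. For $z$ and $\lambda$ as in \eqref{e:wavelet}, each of the three quantities
\[
(\lambda-\lambda_1)q_0(z),\qquad\lambda_1\bigl(q_0(z)-q_0(z_1)-\zeta_0\cdot(z-z_1)\bigr),\qquad\lambda_1(\zeta-\zeta_0)\cdot(z-z_1)
\]
has absolute value at most $c$. So \eqref{e:wavelet} says that $u$ annihilates $\psi(\lambda_1\zeta\cdot z)$ times the indicator of any ball of radius $T/\Lambda$ in $V$. Summing over a partition of $V$ into such balls gives
\[
\langle u,1_V\psi(\lambda_1\zeta\cdot z)\rangle=0 .
\]
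Hence $(z_0,\zeta_0)\notin\WF(u)$. \qed

\appendix
\section{Roots on a polydisc}\label{s:app}

We prove Lemma \ref{l:split} by Dwork's method: we first estimate the radius of convergence at the generic point, and then transfer it to the centre. We may assume that $\D$ is the unit polydisc centred at $0$. Let $\mathcal A$ be the ring of series over $\bC$ converging on $\D$. Let $\mathcal E$ be the completion of its fraction field for the Gauss norm, and let $\mathcal E'$ be the splitting field of $Q$ over $\mathcal E$.

\subsection{The generic point}
For $\theta\in|F^\times|$ with $\theta<1$, let $\mathcal A_\theta$ be the ring of series in $\sigma=(\sigma_1,\dots,\sigma_r)$ over $\mathcal E'$ that converge for $|\sigma|\le\theta$. The Taylor map $\mathcal Tb=b(s+\sigma)$ sends $\mathcal A$ to $\mathcal A_\theta$ and satisfies $\|\mathcal Tb-b\|\le\theta|b|$. So it extends to $\mathcal E$.

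Call a field $\mathcal L$ between $\mathcal E$ and $\mathcal E'$ \emph{$\theta$-good} if $\mathcal T$ extends to a ring homomorphism $\mathcal L\to\mathcal A_\theta$ such that $\mathcal Tb$ has constant term $b$. In this case $\mathcal Tb$ is invertible for $b\ne0$, so $\|\mathcal Tb-b\|<|b|$. The field $\mathcal E$ is $|\varpi|$-good. Suppose that $\mathcal L$ is $\theta$-good, and consider two kinds of extensions inside $\mathcal E'$.

\begin{enumerate}
\item An unramified extension of $\mathcal L$ is $\theta$-good. Indeed, it is generated by an element $\beta$ whose minimal polynomial $g$ has integral coefficients and satisfies $|g'(\beta)|=1$. Newton's method, started at $\beta$, gives a root of $\mathcal Tg$ in $\mathcal A_\theta$ with constant term $\beta$.
\item An extension $\mathcal L(b^{1/l})$ of prime degree $l\le\nu$ is $\theta|l|^2$-good. Indeed, on the smaller polydisc $\|\mathcal Tb/b-1\|<|l|^2$ by \eqref{e:unit}. So Newton's method gives an $l$-th root of $\mathcal Tb/b$ with constant term $1$.
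\end{enumerate}

The inertia group of $\mathcal E'/\mathcal E$ is solvable, and its order divides $\nu!$. The field $\mathcal E$ contains all roots of unity of order dividing $\nu!$. By Kummer theory, $\mathcal E'$ is obtained by one step of the first kind followed by steps of the second kind, whose degrees have product dividing $\nu!$. Thus $\mathcal E'$ is $\theta$-good for $\theta=|\varpi|\,|\nu!|^2$.

\subsection{Transfer to the centre}
The discriminant of $Q$ is a unit, so $\mathcal R=\mathcal A[T]/(Q)$ is \'etale over $\mathcal A$. Hence $Q(s+\sigma,\cdot)$ has a unique root $\sum c_\alpha\sigma^\alpha\in\mathcal R[[\sigma]]$ with constant term $T$. By uniqueness, each of the $\nu$ homomorphisms of $\mathcal A$-algebras $\iota:\mathcal R\to\mathcal E'$ sends this series to $\mathcal T(\iota T)$. Therefore
\[
\max_\iota|\iota c_\alpha|\,\theta^{|\alpha|}\longrightarrow0\qquad\text{as }|\alpha|\to\infty .
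\]

The elements $\iota c_\alpha$ are the roots of the characteristic polynomial of $c_\alpha$ over $\mathcal A$. Setting $s=0$ does not increase the absolute values of the coefficients of this polynomial. So it does not increase the largest absolute value of a root. Consequently, for each root $\beta$ of $Q(0,T)$,
\[
|c_\alpha(0,\beta)|\le\max_\iota|\iota c_\alpha| .
\]
The formal root $\sum c_\alpha(0,\beta)\sigma^\alpha$ of $Q(\sigma,T)$ thus converges for $|\sigma|\le\theta$. \qed

\end{document}
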